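# Exact and Near-Exact Data Informativity under Data Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaminaga and Sasahara gave a linear matrix inequality (LMI) that certifies data informativity when all data matrices carry a perturbation confined to a subspace and bounded by a quadratic matrix inequality (QMI). They proved necessity under a structural condition on the perturbation. We remove that condition and obtain a necessary and sufficient LMI for every perturbation described by one matrix ellipsoid. The result covers quadratic stabilization, $\mathcal H_2$ and $\mathcal H_\infty$ control, and output feedback. In their setting, our LMI coincides with theirs except in one explicitly checkable case, where theirs can fail to be necessary. We then show that deciding informativity is coNP-hard for two superposed noise sources, and also for two separately bounded experiments. Finally, for any number of sources acting in each of $\ell$ time windows, we prove that the multiplier LMI is necessary up to enlarging the noise bounds by any factor above $2+\sqrt2+2\sqrt{\ln\ell}$. The order $\sqrt{\ln\ell}$ is optimal.

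## I. Introduction

Noisy data rarely determine a single model, so a controller computed from them must work for every system that could have produced them. Data are called *informative* when such a controller exists [2]. A sufficient test for informativity yields controllers. A necessary test also explains a failed design: the data, rather than the method, are inadequate.

For disturbances bounded by one QMI, the matrix S-lemma gives a test with both properties [3], [4]. Measurement noise was treated in [5] under a signal-to-noise assumption. Kaminaga and Sasahara [1] unified these settings through *data perturbation*, a noise model specified by a direction matrix $E$ and a QMI matrix $\Phi$. Their main result [1, Theorem 3.8] is an LMI that is always sufficient for quadratic stabilization, and is necessary if

$$\operatorname{im}E\supseteq\operatorname{im}[I_n\ \ 0]^\top\quad\text{or}\quad\Phi_{22}\prec0.\tag{1}$$

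Condition (1) fails, for example, when noise acts on only some state equations and only its sample covariance is bounded. The consistent systems can then form a proper subset of the QMI solution set used in [1], and the necessity proof breaks down.

Less is known when there are several bounds. Sufficient LMIs are available for instantaneous bounds [6] and for sums of perturbations [1, Sec. VI]. The computation of the associated outer approximations is studied in [7], [8]. Huang, Camlibel, and van Waarde [9] obtain exact conditions for Frobenius-type disturbance bounds, and note that no tractable exact condition is available for instantaneous bounds. Peregudin [10] proves lossless certificates for quadratic majorants of power means of two quadratic forms. We are not aware of a converse for the multiplier LMIs of [1], [6].

The contributions of this study are the following.

1. We give a necessary and sufficient LMI without (1). The perturbation may also carry an arbitrary right factor, so that some samples can be noise-free (Theorem 3.6 and Corollary 4.1).
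2. We prove that informativity is coNP-hard to decide for two bounds, and for instantaneous bounds (Theorem 5.2).
3. We prove an approximate converse for superposed, instantaneous, and element-wise bounds. Its factor is independent of the system dimensions and of the number of sources (Theorem 5.4).

No rank, Slater, or signal-to-noise assumption is made. Both converses rest on one idea: instead of describing the set of consistent systems, we move a consistent system in a single direction until its row space reaches a prescribed vector.

Sec. II collects the tools. Sec. III treats quadratic stabilization, and Sec. IV treats other objectives. Sec. V studies structured perturbations. Sec. VI gives examples, and Sec. VII concludes.

### Notation

All matrices are real, and $\mathbb S^d$ is the set of symmetric $d\times d$ matrices. The norm $\|\cdot\|$ is Euclidean or spectral, $\|\cdot\|_F$ is the Frobenius norm, and a contraction is a matrix with $\|\Gamma\|\le1$. We write $M^\dagger$ for the pseudo-inverse and $\mathbf 1$ for the all-ones vector. For symmetric $M$, we put $M[v]:=v^\top Mv$ and call $v,w$ *$M$-orthogonal* if $v^\top Mw=0$. Matrices with no columns are allowed.

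## II. Preliminary

Let $\mathbf\Pi_{a,b}$ be the set of $\Phi\in\mathbb S^{a+b}$ satisfying
$$\Phi_{22}\preceq0,\qquad\ker\Phi_{22}\subseteq\ker\Phi_{12},\qquad\Phi|\Phi_{22}:=\Phi_{11}-\Phi_{12}\Phi_{22}^\dagger\Phi_{21}\succeq0.$$
The solutions $\hat\Delta$ of $[I\ \hat\Delta]\Phi[I\ \hat\Delta]^\top\succeq0$ then form a *matrix ellipsoid*. We use three known facts.

**Proposition 2.1.**

(a) [4, Lemma A.1] $YY^\top\preceq GG^\top$ if and only if $Y=G\Gamma$ for a contraction $\Gamma$.

(b) [4, Theorem 3.3] Let $\Phi\in\mathbf\Pi_{a,b}$, and put $\Delta_c:=-\Phi_{12}\Phi_{22}^\dagger$, $Q:=(\Phi|\Phi_{22})^{1/2}$, and $R:=(-\Phi_{22})^{1/2}$. The matrix ellipsoid consists of the matrices $\Delta_c+Q\Gamma R^\dagger+\Lambda(I-RR^\dagger)$ with $\|\Gamma\|\le1$ and $\Lambda$ arbitrary.

(c) If $M[v]>0$ whenever $v\ne0$ and $N[v]\ge0$, then $M-\alpha N\succ0$ for some $\alpha\ge0$. This is the strict S-lemma if $N\not\preceq0$, and Finsler's lemma otherwise [11, Sec. 2.6].

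Fix $d=q+r$, and put $\mathcal U:=\{0\}\times\mathbb R^r$ and $I_0:=\operatorname{diag}(I_q,0_r)$. The *graph* of $\Theta\in\mathbb R^{q\times r}$ is $\mathcal V_\Theta:=\operatorname{im}[I_q\ \Theta]^\top$. Graphs are exactly the $q$-dimensional subspaces of $\mathbb R^d$ that meet $\mathcal U$ only in $0$.

Control objectives will be encoded by matrices in
$$\mathbf M:=\{M\in\mathbb S^{q+r}\mid M_{22}\preceq0,\ \ker M_{22}\subseteq\ker M_{12}\}.$$
We call $M$ *valid on* a set $\Sigma$ if $[I\ \Theta]M[I\ \Theta]^\top\succ0$ for all $\Theta\in\Sigma$. Equivalently, $M$ is positive definite on each of the graphs $\mathcal V_\Theta$. We also put
$$\mathcal P(M):=\{v\mid M[v]>0\ \text{ or }\ Mv=0\}.$$
By definition, every $M\in\mathbf M$ satisfies

$$z\in\mathcal U,\ \ M[z]\ge0\quad\Longrightarrow\quad Mz=0.\tag{2}$$

**Lemma 2.2.** Let $M\in\mathbf M$ be positive definite on a graph $\mathcal V_0$. If $v$ is $M$-orthogonal to $\mathcal V_0$ and $M[v]\ge0$, then $v\in\mathcal U$ and $Mv=0$. In particular, $\ker M\subseteq\mathcal U$.

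*Proof.* Write $v=w+z$ with $w\in\mathcal V_0$ and $z\in\mathcal U$. Then $M[z]=M[v]+M[w]\ge0$, so $Mz=0$ by (2). Hence $M[w]=0$, which gives $w=0$. ∎

The next lemma drives both converses.

**Lemma 2.3.** Let $\mathcal V_0=\mathcal H\oplus\operatorname{span}\{w\}$, with $w\ne0$, be a graph. For $v\in\mathbb R^d$ and $s\in[0,1]$, put
$$v_s:=(1-s)w+sv,\qquad\mathcal V_s:=\mathcal H+\operatorname{span}\{v_s\}.$$
If $M\in\mathbf M$ is positive definite on every $\mathcal V_s$ that is a graph, then $v\in\mathcal P(M)$.

*Proof.* The subspace $\mathcal V_s$ is a graph exactly when $v_s\notin\mathcal H+\mathcal U$. If $v\notin\mathcal H+\mathcal U$, then $s=1$ gives $M[v]>0$.

Otherwise write $v=h+z$ with $h\in\mathcal H$ and $z\in\mathcal U$. For $s<1$, the subspace $\mathcal V_s$ is a graph containing $w+\frac{s}{1-s}z$. Thus $M[w+tz]>0$ for all $t\ge0$. This gives $M[z]\ge0$, and so $Mz=0$ by (2). If $h\neq0$, then $M[v]=M[h]>0$. If $h=0$, then $Mv=0$. ∎

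**Lemma 2.4.** Let $\mathcal W$ and $\mathcal Z\subseteq\mathcal W\cap\mathcal U$ be subspaces, and let $\Psi\in\mathbb S^d$. Suppose that $\mathcal Z$ is $\Psi$-orthogonal to $\mathcal W$, and that $\Psi$ is positive definite on a complement of $\mathcal Z$ in $\mathcal W$. Then $\Psi-\beta I_0$ is positive semidefinite on $\mathcal W$ for some $\beta>0$.

*Proof.* The claim holds on the complement for small $\beta$. Adding an element of $\mathcal Z$ to $v\in\mathcal W$ changes neither $\Psi[v]$ nor $I_0[v]$. ∎

## III. Data Informativity for Quadratic Stabilization without Structural Conditions

### A. Problem Formulation

Consider an unknown system $x_+=A^*x+B^*u$ with $x\in\mathbb R^n$ and $u\in\mathbb R^m$. We collect $T$ measured samples in $\mathbf X:=[X_+^\top\ \ {-X^\top}\ \ {-U^\top}]^\top$. They satisfy $[I\ A^*\ B^*](\mathbf X-\Delta)=0$ for an unknown perturbation $\Delta$.

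**Assumption 3.1.** For known $E$, $F$, and $\Phi\in\mathbf\Pi_{\hat n,\hat T}$, the perturbation belongs to
$$\mathcal D:=\{E\hat\Delta F\mid[I\ \hat\Delta]\Phi[I\ \hat\Delta]^\top\succeq0\}.$$

The choice $F=I$ is the setting of [1, Theorem 3.8]. General $F$ is the one-summand case of [1, Assumption 6.1].

With $q=n$, $r=n+m$, and $\Theta=[A\ B]$, the consistent systems form the set
$$\Sigma:=\{\Theta\mid[I\ \Theta](\mathbf X-\Delta)=0\text{ for some }\Delta\in\mathcal D\}.$$
It contains the true system.

**Definition 3.2** ([1], [3])**.** The data are *informative for quadratic stabilization* if there are $P\succ0$ and $K$ such that $P-(A+BK)P(A+BK)^\top\succ0$ for all $[A\ B]\in\Sigma$.

Equivalently, the matrix

$$M=\operatorname{diag}\left(P,\ -\begin{bmatrix}I\\K\end{bmatrix}P\begin{bmatrix}I\\K\end{bmatrix}^\top\right)\in\mathbf M\tag{3}$$

is valid on $\Sigma$. Lemma 3.3, Theorem 3.4, and Lemma 3.5 below hold for arbitrary $q$ and $r$.

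### B. Geometric Characterization of the Consistent System Set

We split the sample directions into exact, bounded, and free ones. Take $\Delta_c,Q,R$ from Proposition 2.1(b), and put $F_b:=R^\dagger F$ and $F_f:=(I-RR^\dagger)F$. Then $\ker F=\ker F_b\cap\ker F_f$.

Choose a nonsingular matrix $[H_e\ H_b\ H_f]$ with
$$\operatorname{im}H_e=\ker F,\qquad\operatorname{im}[H_e\ H_b]=\ker F_f.$$
Both $F_bH_b$ and $F_fH_f$ have full column rank. We normalize $H_b$ so that $F_bH_b$ has orthonormal columns, and define
$$\mathbf X_i:=(\mathbf X-E\Delta_cF)H_i\quad(i=e,b,f),\qquad N:=EQ^2E^\top-\mathbf X_b\mathbf X_b^\top.$$

If $F=I$, then $H_e$ has no columns and $H_bH_b^\top=R^2$. In that case $N=[E\ \mathbf X]\Phi[E\ \mathbf X]^\top$, which is the matrix used in [1].

Next, define
$$\mathcal C:=\{v\in\ker\mathbf X_e^\top\mid N[v]\ge0\},\qquad\mathcal K:=\ker[E\ \mathbf X_b\ \mathbf X_e]^\top,\qquad\mathcal K_0:=\ker[E\ \mathbf X]^\top.$$
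Directly from these definitions,

$$N\mathcal K=\{0\},\qquad\mathcal C+\mathcal K=\mathcal C,\qquad\mathcal K=\mathcal C\cap\ker E^\top,\qquad\mathcal K_0=\mathcal K\cap\ker\mathbf X_f^\top.\tag{4}$$

The following lemma is a geometric form of [1, Lemma 3.4], extended to general $F$.

**Lemma 3.3.** We have $\Theta\in\Sigma$ if and only if $\mathcal V=\mathcal V_\Theta$ satisfies

$$\mathcal V\subseteq\mathcal C\quad\text{and}\quad\mathcal V\cap\mathcal K\subseteq\mathcal K_0.\tag{5}$$

*Proof.* Let $S=[I\ \Theta]$. Insert Proposition 2.1(b) into $S(\mathbf X-\Delta)=0$ and multiply by $[H_e\ H_b\ H_f]$. This gives
$$S\mathbf X_e=0,\qquad S\mathbf X_b=SEQ\,\Gamma F_bH_b,\qquad S\mathbf X_f=SE\,(Q\Gamma F_bH_f+\Lambda F_fH_f).$$
The product $\Gamma F_bH_b$ ranges over all contractions. For each $\Gamma$, the last bracket ranges over all matrices as $\Lambda$ varies. By Proposition 2.1(a), solvability is therefore equivalent to
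$$S\mathbf X_e=0,\qquad SNS^\top\succeq0,\qquad\operatorname{im}S\mathbf X_f\subseteq\operatorname{im}SE.$$
The first two conditions say that $\mathcal V\subseteq\mathcal C$. The third says that $\mathcal V\cap\ker E^\top\subseteq\ker\mathbf X_f^\top$. Now apply (4). ∎

We call the problem *degenerate* if $\mathcal C=\mathcal K\neq\mathcal K_0$. Define

$$\mathcal W:=\begin{cases}\mathcal K_0&\text{if the problem is degenerate},\\ \ker\mathbf X_e^\top&\text{otherwise},\end{cases}\tag{6}$$

and let the columns of $W$ be a basis of $\mathcal W$.

Degeneracy is checked by linear algebra. Let the columns of $W_e$ be a basis of $\ker\mathbf X_e^\top$, and put $N_e:=W_e^\top NW_e$. Since $N$ vanishes on $\mathcal K$, the equality $\mathcal C=\mathcal K$ requires $N_e\preceq0$, and then $\mathcal C=W_e\ker N_e$. Hence degeneracy is equivalent to

$$N_e\preceq0,\qquad\ker N_e\subseteq\ker E^\top W_e,\qquad\ker N_e\not\subseteq\ker\mathbf X^\top W_e.\tag{7}$$

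### C. LMI Characterization of Data Informativity

The second condition in (5) is the one that the QMI with matrix $N$ misses. The following matrix S-lemma shows that, outside the degenerate case, it has no effect on any objective in $\mathbf M$.

**Theorem 3.4.** Let $\Sigma\ne\emptyset$ and $M\in\mathbf M$. Then $M$ is valid on $\Sigma$ if and only if there are $\alpha\ge0$ and $\beta>0$ such that

$$W^\top(M-\alpha N-\beta I_0)W\succeq0.\tag{8}$$

The main step is the next lemma.

**Lemma 3.5.** If $\Sigma\neq\emptyset$ and $M\in\mathbf M$ is valid on $\Sigma$, then $\mathcal C\cap\mathcal W\subseteq\mathcal P(M)$.

*Proof.* Let $\mathcal V_0$ be the graph of an element of $\Sigma$, and let $v\in\mathcal C\cap\mathcal W$. By Lemmas 2.3 and 3.3, we have $v\in\mathcal P(M)$ if there is a splitting $\mathcal V_0=\mathcal H\oplus\operatorname{span}\{w\}$ for which every $\mathcal V_s$ with $0<s\le1$ satisfies (5).

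If $\mathcal C=\mathcal K$, then $\mathcal C\cap\mathcal W=\mathcal K_0$ and $\mathcal V_0\subseteq\mathcal K_0$. Every subspace of $\mathcal K_0$ satisfies (5), so any splitting works. Assume from now on that $\mathcal C\ne\mathcal K$.

*Case 1: $v\notin\mathcal V_0+\mathcal K$.* Choose a hyperplane $\mathcal H$ of $\mathcal V_0$ that is $N$-orthogonal to $v$, and take $w_0\in\mathcal V_0\setminus\mathcal H$. The quadratic function $N[\cdot]$ is nonnegative on $w_0+\mathcal H$, so it has a minimizer $w$ there. This $w$ is $N$-orthogonal to $\mathcal H$. After changing its sign if necessary, we also have $w^\top Nv\ge0$.

It follows that $N[v_s]\ge0$, and therefore
$$N[h+av_s]=N[h]+a^2N[v_s]\ge0\qquad(h\in\mathcal H,\ a\in\mathbb R).$$
As $\mathcal V_s\subseteq\ker\mathbf X_e^\top$, we obtain $\mathcal V_s\subseteq\mathcal C$. If $h+av_s\in\mathcal K$, then $asv\in\mathcal V_0+\mathcal K$, which forces $a=0$. Thus $\mathcal V_s\cap\mathcal K\subseteq\mathcal V_0\cap\mathcal K\subseteq\mathcal K_0$.

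*Case 2: $v\in(\mathcal V_0+\mathcal K)\setminus\mathcal K$.* Write $v=w+z$ with $w\in\mathcal V_0\setminus\mathcal K$ and $z\in\mathcal K$. Choose a complement $\mathcal H$ of $\operatorname{span}\{w\}$ in $\mathcal V_0$ that contains $\mathcal V_0\cap\mathcal K$.

An element of $\mathcal V_s$ has the form $h+aw+asz$, so it lies in $\mathcal C$ by (4). If it lies in $\mathcal K$, then $h+aw\in\mathcal V_0\cap\mathcal K\subseteq\mathcal H$. Hence $a=0$, and the element lies in $\mathcal K_0$.

*Case 3: $v\in\mathcal K$.* Here we argue by continuity. Cases 1 and 2 show that $M[\cdot]\ge0$ on $\mathcal C\setminus\mathcal K$. Fix $c\in\mathcal C\setminus\mathcal K$. Every $z\in\mathcal K$ is the limit of $z+\varepsilon c\in\mathcal C\setminus\mathcal K$, so $M[\cdot]\ge0$ on all of $\mathcal C$.

If $M[v]>0$, we are done. Suppose that $M[v]=0$. For $w\in\mathcal V_0$ and every real $\varepsilon$, we have $v+\varepsilon w\in\mathcal C$, and hence
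$$2\varepsilon\,v^\top Mw+\varepsilon^2M[w]\ge0.$$
Thus $v$ is $M$-orthogonal to $\mathcal V_0$, and Lemma 2.2 gives $Mv=0$. ∎

*Proof of Theorem 3.4.* By (5) and (6), the graph of every $\Theta\in\Sigma$ lies in $\mathcal C\cap\mathcal W$. Hence (8) implies $[I\ \Theta]M[I\ \Theta]^\top\succeq\beta I$, which proves sufficiency.

For necessity, suppose first that $M$ is positive semidefinite on $\mathcal W$. Then $\mathcal Z:=\{v\in\mathcal W\mid M[v]=0\}$ is a subspace that is $M$-orthogonal to $\mathcal W$. It lies in $\mathcal U$ by Lemma 2.2. Lemma 2.4 gives (8) with $\alpha=0$.

Otherwise, $\mathcal O:=\{y\in\mathcal W\mid M[y]<0\}$ is a nonempty open subset of $\mathcal W$. Let $\mathcal Z$ be the subspace of vectors in $\mathcal W\cap\ker M$ that are $N$-orthogonal to $\mathcal W$. Again $\mathcal Z\subseteq\mathcal U$.

Take $z\in\mathcal C\cap\mathcal W\cap\ker M$ and $y\in\mathcal O$. For every real $t$ we have $M[y+tz]<0$, so $y+tz\notin\mathcal C$ by Lemma 3.5. Since $\mathcal W\subseteq\ker\mathbf X_e^\top$, this means that
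$$N[y]+2t\,z^\top Ny+t^2N[z]<0\qquad\text{for all }t.$$
As $N[z]\ge0$, we must have $z^\top Ny=0$. The set $\mathcal O$ spans $\mathcal W$, so $z\in\mathcal Z$.

Together with Lemma 3.5, this shows that $M[v]>0$ for every nonzero $v$ with $N[v]\ge0$ in a fixed complement of $\mathcal Z$ in $\mathcal W$. Apply Proposition 2.1(c) on that complement, and then Lemma 2.4 with $\Psi=M-\alpha N$. ∎

We can now state the main result. As in [1], [3], let
$$\mathcal M(P,L,\beta):=\begin{bmatrix}P-\beta I&0&0&0\\0&-P&-L^\top&0\\0&-L&0&L\\0&0&L^\top&P\end{bmatrix}.$$

**Theorem 3.6.** Under Assumption 3.1, the data are informative for quadratic stabilization if and only if there are $P\succ0$, $L$, $\alpha\ge0$, and $\beta>0$ such that

$$\begin{bmatrix}W&0\\0&I_n\end{bmatrix}^\top\left(\mathcal M(P,L,\beta)-\alpha\begin{bmatrix}N&0\\0&0\end{bmatrix}\right)\begin{bmatrix}W&0\\0&I_n\end{bmatrix}\succeq0.\tag{9}$$

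The pairs $(P,K)$ satisfying Definition 3.2 are exactly the pairs $(P,LP^{-1})$ obtained from solutions of (9).

*Proof.* Put $L=KP$. The Schur complement of the last block $P$ in (9) is the left-hand side of (8), with $M$ given by (3). Apply Theorem 3.4. ∎

**Corollary 3.7.** Let $F=I$. Unless
$$N\preceq0,\qquad\ker N\subseteq\ker E^\top,\qquad\ker N\not\subseteq\ker\mathbf X^\top$$
all hold, the LMI of [1, Theorem 3.8], namely (9) with $W=I$, is necessary and sufficient. In particular, this is so whenever $[I\ A\ B]E\neq0$ for at least one consistent system.

*Proof.* The first claim follows from (7) with $W_e=I$. If $[I\ \Theta]E\ne0$ for some $\Theta\in\Sigma$, then $\mathcal V_\Theta$ lies in $\mathcal C$ but not in $\mathcal K$. The problem is then not degenerate. ∎

*Remark:* For $F=I$, condition (1) excludes degeneracy. Its first alternative makes $[I\ A\ B]E$ surjective, and its second gives $\mathcal K=\mathcal K_0$. Theorem 3.6 therefore contains [1, Theorem 3.8]. The remark after [1, Theorem 3.5] raises the possibility of conservatism when $E$ is the first unit vector and $\Phi_{22}$ is singular. Corollary 3.7 shows that there is none, whatever the data. In the degenerate case the compression by $W$ can be essential; see Sec. VI-A.

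*Remark:* Reducing a matrix implication to the vector S-lemma is the strategy of [3], [4], and the class $\mathbf M$ comes from [1, Theorem 3.6]. Those results start from validity on an entire QMI solution set. Lemma 3.5 needs validity only on the subset selected by (5).

## IV. Data Informativity for Optimal Control and Output Feedback

The other objectives of [1] are shown there to be equivalent to the validity on $\Sigma$ of a matrix

$$M=\operatorname{diag}(M_0,0_r)-M_1M_2^{-1}M_1^\top,\qquad M_2\succ0,\tag{10}$$

where $M_0,M_1,M_2$ are affine in the design variables. With $C_{Y,L}:=CY+DL$ for the performance output $Cx+Du$, the three cases are as follows.

- **$\mathcal H_2$ control** [1, Definition 4.1]. With the additional constraint $\operatorname{trace}Y^{-1}<\gamma^2$, take
$$M_0=Y,\qquad M_1=\begin{bmatrix}0&0\\Y&0\\L&0\end{bmatrix},\qquad M_2=\begin{bmatrix}Y&C_{Y,L}^\top\\C_{Y,L}&I\end{bmatrix}.$$
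- **$\mathcal H_\infty$ control** [1, Definition 4.3]. Take $M_0=Y-I$ and the same $M_1$, and replace the last block of $M_2$ by $\gamma^2I$.
- **Output feedback for autoregressive models** [1, Definition 5.2]. Here $q$ is the number of outputs, and $\Theta$ collects the unknown coefficients. With the known shift matrices $J_1,J_2$ of [1, Sec. V-B], take
$$M_0=P_{11},\qquad M_1=\begin{bmatrix}P_{12}&0\\0&P\\0&L\end{bmatrix},\qquad M_2=\begin{bmatrix}P_{22}&J_1P+J_2L\\(J_1P+J_2L)^\top&P\end{bmatrix}.$$

**Corollary 4.1.** Under Assumption 3.1, the matrix (10) is valid on $\Sigma$ if and only if there are $\alpha\ge0$ and $\beta>0$ such that
$$\begin{bmatrix}W^\top\big(\operatorname{diag}(M_0-\beta I,0)-\alpha N\big)W&W^\top M_1\\M_1^\top W&M_2\end{bmatrix}\succeq0.$$
Thus the conditions of [1, Theorems 4.2, 4.5, and 5.5], compressed by $W$, are necessary and sufficient without any structural condition.

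*Proof.* Split $M_1$ into its first $q$ rows $M_1'$ and its last $r$ rows $M_1''$. Then $M_{22}=-M_1''M_2^{-1}M_1''^\top$ and $M_{12}=-M_1'M_2^{-1}M_1''^\top$, so $M\in\mathbf M$. Apply Theorem 3.4 and take a Schur complement. ∎

## V. Data Informativity under Structured Data Perturbation

### A. Representation of Structured Data Perturbation

Partition the samples into $\ell$ windows, $\mathbf X=[\mathbf X_1\ \cdots\ \mathbf X_\ell]$. For known matrices $G_1,\dots,G_J$ and a noise level $\kappa>0$, put
$$\mathcal D_\kappa:=\Big\{[\Delta_1\ \cdots\ \Delta_\ell]\ \Big|\ \Delta_k=\sum_{j=1}^JG_j\Gamma_{jk},\ \ \|\Gamma_{jk}\|\le\kappa\Big\}.$$
Let $\Sigma_\kappa$ be the corresponding set of consistent systems. Informativity *at level $\kappa$* means Definition 3.2 with $\Sigma=\Sigma_\kappa$.

**Assumption 5.1.** The true perturbation belongs to $\mathcal D_1$. In particular, $\Sigma_1\neq\emptyset$.

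This is a subclass of the structured model of [1, Sec. VI]. It includes:

- superposed energy-bounded disturbances and measurement noise ($J=2$, $\ell=1$);
- $\ell$ experiments whose noise is bounded separately ($J=1$);
- instantaneous bounds ($\ell=T$);
- element-wise bounds ($\ell=T$, with each $G_j$ a multiple of a coordinate vector).

### B. Hardness of Exact Characterization

Theorem 3.6 covers $J=\ell=1$. No other pair $(J,\ell)$ admits a polynomial-time test unless P = NP. This follows from the next theorem, since zero sources and zero windows can be added freely.

**Theorem 5.2.** For rational data and matrices $G_j$ satisfying Assumption 5.1, deciding informativity for quadratic stabilization at level $1$ is coNP-hard in each of the following cases:

(a) $J=2$ and $\ell=1$;

(b) $J=1$ and $\ell=2$;

(c) $J=1$, $\ell=T$, and $G_1=[I\ \ 0]^\top$.

This holds even if only $X_+$ is perturbed.

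Case (c) adapts the classical hardness arguments for many independent uncertainties [12], [13]. Cases (a) and (b) have only two uncertain blocks. For them we show that a large residual makes two matrix bounds behave like $n$ independent row bounds.

Put $\lambda_i:=i/n$, $\Lambda_1:=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, $\Lambda_2:=I-\Lambda_1$, and
$$a:=3n^3+\frac1{12n^3},\qquad b:=3n^3-\frac1{12n^3},\qquad\eta:=\frac1{8n^2}.$$
Then $a^2-b^2=1$. Define
$$\mathcal Y:=\{Y\in\mathbb R^{n\times n}\mid[Y\ \ bI]=a(\Lambda_1\Gamma_1+\Lambda_2\Gamma_2)\text{ for some contractions }\Gamma_1,\Gamma_2\}.$$

**Lemma 5.3.** Every row of every $Y\in\mathcal Y$ has norm at most $1$. Moreover, $(1-\eta)yu^\top\in\mathcal Y$ for all $y\in\{\pm1\}^n$ and all unit vectors $u$.

*Proof.* Row $i$ of $a(\Lambda_1\Gamma_1+\Lambda_2\Gamma_2)$ has norm at most $a\lambda_i+a(1-\lambda_i)=a$. Since $a^2-b^2=1$, the first claim follows.

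For the second, let $x=(1-\eta)y$. Define a skew-symmetric matrix $\Omega$ by
$$\Omega_{ij}:=\frac{x_ix_j}{a^2(\lambda_j-\lambda_i)}\qquad(i\neq j).$$
Then $\|\Omega\|\le\|\Omega\|_F\le n^2/a^2$, and
$$a^2(\Lambda_2\Omega\Lambda_1-\Lambda_1\Omega\Lambda_2)=a^2(\Omega\Lambda_1-\Lambda_1\Omega)=xx^\top-(1-\eta)^2I.$$

The matrix $e^\Omega$ is orthogonal. Because $\Omega$ is normal with imaginary eigenvalues, $\Xi:=e^\Omega-I-\Omega$ satisfies $\|\Xi\|\le\|\Omega\|^2/2$. For $V:=a(\Lambda_1+\Lambda_2e^\Omega)$ we obtain
$$VV^\top=a^2I+xx^\top-(1-\eta)^2I+a^2(\Lambda_2\Xi\Lambda_1+\Lambda_1\Xi^\top\Lambda_2).$$
The last term has norm at most $n^4/a^2\le\eta$. Since $(1-\eta)^2+\eta\le1$, it follows that $VV^\top\succeq b^2I+xx^\top$.

By Proposition 2.1(a), $[xu^\top\ \ bI]=V\Gamma$ for a contraction $\Gamma$. Take $\Gamma_1=\Gamma$ and $\Gamma_2=e^\Omega\Gamma$. ∎

*Proof of Theorem 5.2.* Consider an undirected graph with $\nu$ vertices and $e$ edges, and an integer $1\le k\le e$. Deciding whether its maximum cut size $k^*$ is at least $k$ is NP-complete [14]. We construct data that are informative exactly when $k^*<k$.

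Let $n=\nu+e$. Let $C_0\in\mathbb R^{n\times n}$ have an oriented edge–vertex incidence matrix as its lower-left $e\times\nu$ block, and zeros elsewhere. Define
$$\gamma:=\frac{\lfloor8n\sqrt k\rfloor-2}{4n},\qquad C:=\frac1\gamma\Big(C_0+\frac1{4n^2}I\Big),\qquad\mu:=\max_{y\in\{\pm1\}^n}\|Cy\|.$$
The matrix $C$ is rational, nonsingular, and computable in polynomial time. Since $\max_y\|C_0y\|=2\sqrt{k^*}$, we have
$$|\gamma\mu-2\sqrt{k^*}|\le\frac1{4n},\qquad2\sqrt k-\frac3{4n}<\gamma\le2\sqrt k-\frac1{2n}.$$
This gives two alternatives.

- If $k^*<k$, then $2\sqrt{k^*}\le2\sqrt k-1/n$, so $\mu<1$. A matrix $Y$ whose rows have norm at most $1$ maps unit vectors into $[-1,1]^n$. Hence $\|CY\|\le\mu<1$ for every such $Y$.
- If $k^*\ge k$, then $(1-\eta)\mu\ge1$, because $2\eta\sqrt k\le1/(4n)$. Choose a sign vector $y$ such that $c:=(1-\eta)Cy$ has norm at least $1$. By Lemma 5.3, $Y^*:=(1-\eta)yc^\top/\|c\|$ lies in $\mathcal Y$. The matrix $CY^*=cc^\top/\|c\|$ has the eigenvalue $\|c\|\ge1$.

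In all three constructions we take $m=1$ and $U=0$. Then $B$ is unconstrained. In particular $B=0$ is allowed, so one consistent unstable $A$ rules out informativity. The consistent set will be nonempty because $\mathcal Y$ is.

(a) Take $X=[-I\ \ 0]$, $X_+=[0\ \ bC]$, and $G_j=[(aC\Lambda_j)^\top\ \ 0]^\top$. Then $X_+-AX=[A\ \ bC]$, so the consistent matrices are $A=CY$ with $Y\in\mathcal Y$. If $k^*<k$, then $P=I$ and $K=0$ prove informativity. Otherwise $A=CY^*$ rules it out.

(b) Choose rational $D_j$ with $D_jD_j^\top=I-\Lambda_j^2$. This is done by repeating each column of $I/n$ at most $n^2$ times. Use $3n$ states and $G_1=[aC^\top\ \ 0]^\top$. With block rows of heights $n$ and $2n$, the two windows are
$$X^{(1)}=\begin{bmatrix}0&0\\-I_{2n}&0\end{bmatrix},\qquad X_+^{(1)}=\begin{bmatrix}0&aCD_1\\0&0\end{bmatrix},$$
$$X^{(2)}=\begin{bmatrix}[-I_n\ \ 0]&0\\I_{2n}&0\end{bmatrix},\qquad X_+^{(2)}=\begin{bmatrix}[0\ \ bC]&aCD_2\\0&0\end{bmatrix}.$$
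The matrix $[X^{(1)}\ X^{(2)}]$ has full row rank, and the last $2n$ state equations are noise-free. Hence the last $2n$ rows of a consistent $A$ vanish.

Write the first $n$ rows as $C[Y\ \ Z]$. Their residuals in the two windows are $C[Z\ \ aD_1]$ and $C[Z'\ \ aD_2]$, where $Z':=[Y\ \ bI]-Z$. Consistency therefore means
$$ZZ^\top\preceq a^2\Lambda_1^2,\qquad Z'Z'^\top\preceq a^2\Lambda_2^2.$$
By Proposition 2.1(a), such a $Z$ exists exactly when $Y\in\mathcal Y$, and every such $Z$ has $\|Z\|\le a$.

If $k^*<k$, then $K=0$ and $P=\operatorname{diag}(I_n,\varepsilon I_{2n})$ work for any $\varepsilon>0$ with $\mu^2+\varepsilon a^2\|C\|^2<1$. Otherwise $Y=Y^*$ gives an unstable block triangular $A$.

(c) Take $X=C^{-\top}$ and $X_+=0$. The consistent matrices are $A=(CY)^\top$, where every row of $Y$ has norm at most $1$. Conclude as in (a). ∎

### C. Approximate LMI Characterization

Although exact tests are intractable, a simple multiplier test is close to exact. Let $\mathcal N$ be the convex cone of matrices
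$$\sum_{k=1}^\ell\Big(\sum_{j=1}^J\alpha_{jk}G_jG_j^\top-\tau_k\mathbf X_k\mathbf X_k^\top\Big),\qquad\tau_k\ge0,\quad\operatorname{diag}(\alpha_{1k},\dots,\alpha_{Jk})\succeq\tau_k\mathbf 1\mathbf 1^\top.$$
Put $\rho_\ell:=\sqrt2+2\sqrt{\ln\ell}$.

**Theorem 5.4.** Let Assumption 5.1 hold, let $M\in\mathbf M$, and let $\kappa>2+\rho_\ell$. Then (i) ⇒ (ii) ⇒ (iii), where:

(i) $M$ is valid on $\Sigma_\kappa$;

(ii) $M-N\succeq\beta I_0$ for some $N\in\mathcal N$ and $\beta>0$;

(iii) $M$ is valid on $\Sigma_1$.

The proof uses two lemmas about the cones
$$\mathcal C_\rho:=\Big\{v\ \Big|\ \max_k\|\mathbf X_k^\top v\|\le\rho\,\varphi(v)\Big\},\qquad\varphi(v):=\sum_j\|G_j^\top v\|.$$
Note that $\|\Delta_k^\top v\|\le\varphi(v)$ for every $\Delta\in\mathcal D_1$. The first lemma is the counterpart of Lemma 3.5.

**Lemma 5.5.** Let $\Sigma_1\ne\emptyset$ and $\rho\ge0$. If $M\in\mathbf M$ is valid on $\Sigma_{\rho+2}$, then $\mathcal C_\rho\subseteq\mathcal P(M)$.

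*Proof.* Take an element of $\Sigma_1$, with graph $\mathcal V_0$ and perturbation $\Delta^0\in\mathcal D_1$. Put $\bar{\mathbf X}:=\mathbf X-\Delta^0$, so that $\mathcal V_0\subseteq\ker\bar{\mathbf X}^\top$. For $v\in\mathcal C_\rho$ we have

$$\|\bar{\mathbf X}_k^\top v\|\le(\rho+1)\varphi(v)\qquad(k=1,\dots,\ell).\tag{11}$$

If $\varphi(v)=0$, then $v\in\ker\bar{\mathbf X}^\top$. Every graph in this kernel comes from an element of $\Sigma_1$, so Lemma 2.3 applies with any splitting.

Suppose that $\varphi(v)>0$. Choose unit vectors $p_j$ with $v^\top G_jp_j=\|G_j^\top v\|$, and put
$$g:=\frac1{\varphi(v)}\sum_jG_jp_j,\qquad\Delta^s:=\Delta^0+s\,gv^\top\bar{\mathbf X}\qquad(0\le s\le1).$$
Then $g^\top v=1$. Passing from $\Delta^0$ to $\Delta^s$ adds $s\,p_jv^\top\bar{\mathbf X}_k/\varphi(v)$ to $\Gamma_{jk}$, so $\Delta^s\in\mathcal D_{\rho+2}$ by (11). Moreover,

$$(\mathbf X-\Delta^s)^\top y=\bar{\mathbf X}^\top\big(y-s(g^\top y)v\big)\qquad(y\in\mathbb R^d).\tag{12}$$

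If $g\perp\mathcal V_0$, then (12) gives $\mathcal V_0+\operatorname{span}\{v\}\subseteq\ker(\mathbf X-\Delta^1)^\top$, and we take any splitting of $\mathcal V_0$.

Otherwise, take $\mathcal H=\mathcal V_0\cap g^\perp$ and $w\in\mathcal V_0$ with $g^\top w=1$. Then $g^\top v_s=1$ and $v_s-sv\in\mathcal V_0$. By (12), $\mathcal V_s\subseteq\ker(\mathbf X-\Delta^s)^\top$.

In both cases, every $\mathcal V_s$ that is a graph comes from an element of $\Sigma_{\rho+2}$. Lemma 2.3 gives $v\in\mathcal P(M)$. ∎

The second lemma uses the random-sign rounding of Nemirovski, Roos, and Terlaky [15]; see also [16].

**Lemma 5.6.** Let $M\in\mathbb S^d$, and let $V\neq0$ have full column rank. Suppose that $\operatorname{trace}V^\top MV\le0$ and
$$\max_k\|\mathbf X_k^\top V\|_F\le\sigma:=\sum_j\|G_j^\top V\|_F.$$
Then some nonzero $v\in\mathcal C_{\rho_\ell}\cap\operatorname{im}V$ satisfies $M[v]\le0$.

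*Proof.* After multiplying $V$ on the right by an orthogonal matrix, we may assume that $V^\top MV$ is diagonal. Let $v=V\epsilon$, where $\epsilon$ is a uniformly random sign vector. For every outcome, $v\ne0$ and $M[v]=\operatorname{trace}V^\top MV\le0$. Proposition A.1 in the Appendix gives
$$\mathbb E\max_k\|\mathbf X_k^\top v\|\le(1+\sqrt{2\ln\ell})\,\sigma=\rho_\ell\frac{\sigma}{\sqrt2}\le\rho_\ell\,\mathbb E\,\varphi(v).$$
Hence some outcome lies in $\mathcal C_{\rho_\ell}$. ∎

*Proof of Theorem 5.4.* Assume (ii). For $\Theta\in\Sigma_1$ and $v\in\mathcal V_\Theta$, we have
$$\tau_k\|\mathbf X_k^\top v\|^2\le\tau_k\varphi(v)^2\le\sum_j\alpha_{jk}\|G_j^\top v\|^2.$$
Thus $N[v]\ge0$, and (iii) follows.

Now assume (i), and put $\rho:=\kappa-2>\rho_\ell$. Lemma 2.2 gives $\ker M\subseteq\mathcal U$, and Lemma 5.5 gives $\mathcal C_\rho\subseteq\mathcal P(M)$. If $M\succeq0$, Lemma 2.4 with $\mathcal Z=\ker M$ yields (ii) with $N=0$.

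Otherwise, fix $y$ with $M[y]<0$, and put
$$\mathcal Z:=\ker M\cap\ker[\mathbf X\ G_1\ \cdots\ G_J]^\top.$$
Let $z\in\mathcal C_{\rho_\ell}\cap\ker M$. If $\varphi(z)>0$, then $z+\varepsilon y\in\mathcal C_\rho$ for small $\varepsilon>0$. This is impossible, because $M[z+\varepsilon y]<0$. So $\varphi(z)=0$, which gives $z\in\mathcal Z$. Consequently,

$$M[v]>0\qquad\text{for all nonzero }v\in\mathcal C_{\rho_\ell}\cap\mathcal Z^\perp.\tag{13}$$

Suppose that no $N\in\mathcal N$ makes $M-N$ positive definite on $\mathcal Z^\perp$. Separate the convex set of these restricted forms from the open cone of positive definite forms on $\mathcal Z^\perp$. The separating matrix is nonzero and positive semidefinite. Write it as $VV^\top$, where $V$ has full column rank and $\operatorname{im}V\subseteq\mathcal Z^\perp$. Then
$$\operatorname{trace}V^\top(M-N)V\le0\qquad\text{for all }N\in\mathcal N.$$
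Since $\mathcal N$ is a cone containing $0$, we get $\operatorname{trace}V^\top MV\le0$ and $\operatorname{trace}V^\top NV\ge0$ for all $N\in\mathcal N$.

Fix $k$ and positive weights $\theta_j$ with sum $1$. Take $\tau_k=1$ and $\alpha_{jk}=1/\theta_j$, and set the multipliers of the other windows to zero. This choice is admissible by the Cauchy–Schwarz inequality. It yields
$$\|\mathbf X_k^\top V\|_F^2\le\inf_\theta\sum_j\frac{\|G_j^\top V\|_F^2}{\theta_j}=\Big(\sum_j\|G_j^\top V\|_F\Big)^2.$$
Lemma 5.6 now contradicts (13).

Hence $M-N$ is positive definite on $\mathcal Z^\perp$ for some $N\in\mathcal N$. Since $(M-N)\mathcal Z=\{0\}$, Lemma 2.4 gives (ii). ∎

Taking $M$ from (3) and forming a Schur complement gives the following consequence.

**Corollary 5.7.** Under Assumption 5.1, consider the LMI

$$\mathcal M(P,L,\beta)-\operatorname{diag}(N,0_n)\succeq0,\qquad P\succ0,\quad\beta>0,\quad N\in\mathcal N.\tag{14}$$

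If (14) is feasible, the data are informative for quadratic stabilization at level $1$, with $K=LP^{-1}$. If (14) is infeasible, the data are not informative at any level $\kappa>2+\sqrt2+2\sqrt{\ln\ell}$.

Theorem 5.4 applies equally to (10), with the performance level unchanged. For one window and any number of sources, the factor $3.42$ suffices. For comparison, enclosing $\mathcal D_1$ in the single ellipsoid $\Delta\Delta^\top\preceq J\ell\sum_jG_jG_j^\top$ gives the factor $\sqrt{J\ell}$. For element-wise bounds, Corollary 5.7 thus replaces $\sqrt{(2n+m)T}$ by $3.42+2\sqrt{\ln T}$.

*Remark:* The sufficiency of (14) is covered by the co-design LMI of [1, Theorem 6.5 and Corollary 6.6]; the new part is the converse. To see the relation, let $T_k$ be the window lengths, and let $\mathbf U$ stack the $T_k\times T$ window selectors, one for each pair $(j,k)$. The co-design LMI uses $N=[I\ \mathbf X]\Phi[I\ \mathbf X]^\top$, where $\alpha_{jk}\ge0$ and

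$$\operatorname{diag}(I,\mathbf U)\,\Phi\,\operatorname{diag}(I,\mathbf U)^\top\succeq\operatorname{diag}\Big(\sum_{j,k}\alpha_{jk}G_jG_j^\top,\ -\operatorname{diag}_{j,k}(\alpha_{jk}I_{T_k})\Big).\tag{15}$$

A solution of (14) satisfies this with $\Phi=\operatorname{diag}(\sum_{j,k}\alpha_{jk}G_jG_j^\top,-\tau_1I,\dots,-\tau_\ell I)$. Corollary 5.7 therefore also holds for the co-design LMI. For $J=1$ we have $\mathbf U=I$, and the two LMIs are equivalent.

## VI. Examples

### A. The Compression Cannot Be Omitted

Let $n=m=1$, $F=I_2$, and
$$X_+=[2\ \ 1],\quad X=[1\ \ 0],\quad U=[0\ \ 1],\quad E=[2\ \ {-1}\ \ 0]^\top,\quad\Phi=\operatorname{diag}(\tfrac14,-1,0).$$
Consistency means that $(2-A)(1-\delta_1)=0$ and $1-B=(2-A)\delta_2$, with $|\delta_1|\le\frac12$ and $\delta_2$ free. Thus $\Sigma=\{[2\ \ 1]\}$, and the data are informative.

However, $N=-\frac34EE^\top$. Its QMI solution set contains the unstabilizable system $(A,B)=(2,0)$, so the LMI of [1, Theorem 3.8] is infeasible.

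The problem is degenerate, with $W=[1\ \ 2\ \ 1]^\top$. Condition (9) becomes
$$\begin{bmatrix}-3P-4L-\beta&L\\L&P\end{bmatrix}\succeq0,$$
which holds for $P=\beta=1$ and $L=-2$.

### B. The Order $\sqrt{\ln\ell}$ Is Optimal

This example parallels the logarithmic gap for quadratic maximization in [15]. Let $\ell\ge5$ and $n=\lfloor\log_5\ell\rfloor$. By the standard volume argument, the unit sphere of $\mathbb R^n$ has a $\frac12$-net $p_1,\dots,p_\ell$, with repetitions allowed. Hence $\max_kp_k^\top y\ge\frac78\|y\|$ for all $y$.

Take $X=\sqrt n\,[p_1\ \cdots\ p_\ell]$, $X_+=0$, and $U=0$, with instantaneous bounds, $J=1$, and $G_1=[I\ \ 0]^\top$. Every system in $\Sigma_\kappa$ satisfies $\sqrt n\,\|Ap_k\|\le\kappa$ for all $k$, and therefore $\frac78\sqrt n\,\|A\|\le\kappa$. So $P=I$ and $K=0$ prove informativity at every level
$$\kappa<\tfrac78\sqrt{\lfloor\log_5\ell\rfloor}.$$

On the other hand, the first two diagonal blocks of (14) require
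$$P\succ\sum_k\alpha_{1k}I,\qquad P\preceq n\sum_k\tau_kp_kp_k^\top.$$
Since $\tau_k\le\alpha_{1k}$, taking traces gives a contradiction. Thus (14) is infeasible, and so is the co-design LMI.

### C. No Factor Exists for Arbitrary Structures

Assumption 5.1 uses the same matrices $G_j$ in every window. Some such restriction is needed. Let $n=2$, $X=\frac12[I_2\ \ I_2]$, $X_+=0$, and $U=0$. Let a disturbance of norm at most $\kappa$ act only on the first state equation in the first two samples. Let another act only on the second state equation in the last two samples.

Each row of $A$ is observed without noise in one window. Hence $A=0$, and the data are informative for every $\kappa$.

At $\kappa=1$, the co-design LMI of [1] requires
$$P\succ\operatorname{diag}(\alpha_1,\alpha_2),\qquad P\preceq\tfrac14(\alpha_1+\alpha_2)I,\qquad\alpha_1,\alpha_2\ge0.$$
Taking traces shows that this is impossible. That LMI therefore has no finite converse factor over the full class of [1, Assumption 6.1].

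## VII. Conclusion

For every perturbation described by one matrix ellipsoid, informativity is equivalent to an LMI compressed to the subspace (6). With two ellipsoids, the decision problem is already coNP-hard. For sources shared by $\ell$ windows, the multiplier LMI is nevertheless necessary up to a factor of optimal order $\sqrt{\ln\ell}$, independently of the system size and the number of sources.

Two questions remain. We do not know the best constants in Theorem 5.4, even for $\ell=1$. Hankel-structured perturbations lie outside Assumption 5.1, and a converse for them would need a modification of the noise that preserves the shift structure.

## Appendix

**Proposition A.1.** Let $\epsilon$ be a uniformly random sign vector.

(a) For every matrix $H$, we have $\mathbb E\|H\epsilon\|\ge\|H\|_F/\sqrt2$.

(b) If $\|H_k\|_F\le\sigma$ for $k=1,\dots,\ell$, then $\mathbb E\max_k\|H_k\epsilon\|\le(1+\sqrt{2\ln\ell})\,\sigma$.

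*Proof.* Latała and Oleszkiewicz [17] proved that $\mathbb E\|\sum_i\epsilon_ix_i\|^2\le2(\mathbb E\|\sum_i\epsilon_ix_i\|)^2$ for vectors $x_i$ in any normed space. Applying this to the columns of $H$ gives (a).

Part (b) is a standard estimate. The case $\sigma=0$ is trivial, so assume that $\sigma=1$. Let $\xi$ be an independent standard Gaussian vector, and let $0<t<1$. Using $\cosh x\le e^{x^2/2}$, we obtain
$$\mathbb E\,e^{t\|H_k\epsilon\|^2/2}=\mathbb E\,e^{\sqrt t\,\xi^\top H_k\epsilon}\le\mathbb E\,e^{t\|H_k^\top\xi\|^2/2}=\det(I-tH_kH_k^\top)^{-1/2}\le(1-t)^{-1/2}.$$
Summing over $k$ and applying Jensen's inequality gives
$$\mathbb E\max_k\|H_k\epsilon\|^2\le\frac{2\ln\ell-\ln(1-t)}{t}\le\frac{2\ln\ell}{t}+\frac1{1-t}.$$
The infimum of the right-hand side over $t$ is $(1+\sqrt{2\ln\ell})^2$. Jensen's inequality then gives (b). ∎
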